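\documentclass[preprint,fleqn,10pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb,mathtools,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{Line sums and approximate \(L_r\)-factorization
  of \(\ell_p\)-strictly singular operators on \(L_p\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For \(1<p<2\), Cai, Huang and Zhou found an \(\ell_p\)-strictly singular
operator on \(L_p(0,1)\) that stays a fixed distance away from all operators
factoring through \(L_r(0,1)\), \(p<r<2\). We give a short elementary proof of
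their theorem with a different operator, which sums a function on a discrete
cube along the coordinate lines. The proof needs neither Rosenthal's inequality,
nor adjoints, nor the subspace structure of \(L_p\). The new operator is even
finitely strictly singular, so it also answers a question of Cai, Huang and Zhou
in the negative.
\end{abstract}
\end{frontmatter}

\section{Introduction}
This note concerns operators on \(L_p=L_p(0,1)\), \(1<p<2\), that are not norm
limits of operators factoring through an \(L_r\) with \(p<r<2\). Scalars may be
real or complex, and \(q=p/(p-1)\) throughout. An operator is
\emph{\(\ell_p\)-strictly singular} if no restriction of it to a copy of
\(\ell_p\) is bounded below, and \emph{strictly singular} if the same holds for
all infinite-dimensional subspaces. We denote by \(\mathcal G_r\) the set of
products \(BA\) of bounded operators \(A:L_p\to L_r\) and \(B:L_r\to L_p\).
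Closures and distances refer to the operator norm.

Tylli conjectured that every \(\ell_p\)-strictly singular operator on \(L_p\)
lies in \(\overline{\mathcal G_2}\). Johnson and Schechtman
\cite[Section~4]{JS} refuted this by means of a diagonal map between two of
Rosenthal's weighted sequence spaces \(X_{q,w}\) \cite{Ros}. On the other hand,
they showed that a subspace on which an \(\ell_p\)-strictly singular operator is
bounded below must embed into \(L_r\) for all \(r<2\) \cite[Theorem~4]{JS}, and
they raised the following question.

\begin{problem}[{\cite[Problem~2]{JS}}]\label{prob:JS}
Let \(1<p<r<2\). Does \(\overline{\mathcal G_r}\) contain all
\(\ell_p\)-strictly singular operators on \(L_p\)?
\end{problem}

Cai, Huang and Zhou showed that it does not, and that one counterexample serves
for every \(r\). Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{CHZ}}]\label{thm:main}
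Let \(1<p<2\). There is an \(\ell_p\)-strictly singular operator \(T\) on
\(L_p\) such that
\[
 \dist\bigl(T,\overline{\mathcal G_r}\bigr)\ge 1\qquad\text{for all } p<r<2 .
\]
\end{theorem}

The proof in \cite{CHZ} works on the dual side, with the diagonal map of Johnson
and Schechtman and a new choice of weights. It computes the approximate
factorization constants of the finite blocks of this map. It then embeds the
spaces \(X_{q,w}\) complementably in \(L_q\), which requires Rosenthal's
inequality, and passes to the adjoint. To carry singularity over to the adjoint,
it uses the theorem that every copy of \(\ell_p\) in \(L_p\) contains a
complemented one.

None of these steps occurs below. We write down an operator from \(\ell_p\) to
\(L_p\) directly. It sums a function on the cube \(\{1,\dots,m\}^n\) along each
coordinate line, and uses the sums in direction \(i\) as Rademacher coefficients
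on the \(i\)th of \(n\) disjoint strips. The indicator of a line has norm
\(m^{1/p}\), and its image has modulus \(m\) on a strip of measure \(1/n\). If
\(n\) is slightly larger than \(m^{p-1}\), then, relative to \(m^{1/p}\), this
peak is small in \(L_p\) and large in every \(L_r\) with \(r>p\). A telescoping
sum (Lemma~\ref{lem:lines}) turns the first property into singularity, and a
double count (Lemma~\ref{lem:trace}) turns the second into the distance bound.
Besides orthogonality and the inequalities of H\"older and Minkowski, we use only
that \(L_p\) is isometric to \(L_p((0,1)^2)\) and that \(\ell_p\) is not
isomorphic to a Hilbert space.

Several ideas come from earlier work. Singularity is deduced from a bound by a
Hilbert norm plus a small error, as in \cite[Section~4]{JS} and
\cite[Lemma~2.1]{CHZ}. From \cite{CHZ} we take the use of finite blocks with a
logarithmic margin to treat all \(r\) at once, and the estimation of a normalized
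trace by random signs and type. Averaged matrix coefficients were used before
that by Schlumprecht and Zs\'ak \cite{SZ} to distinguish closed ideals.
Telescoping over the coordinates of a product is familiar from the chain rule
for entropy and Han's inequality \cite{Han}.

The proof of Theorem~\ref{thm:main} is complete in Section~\ref{sec:main}. The
remaining sections record what else the construction gives.
Section~\ref{sec:finite} shows that \(T\) is finitely strictly singular, unlike
the counterexamples of \cite{CHZ}. This answers \cite[Problem~5.1]{CHZ} in the
negative. It also recovers the factorization thresholds of
\cite[Theorem~3.2]{CHZ}. Section~\ref{sec:vector} obtains
\cite[Theorem~4.2]{CHZ} from a vector-valued version of \(T\).

\section{Proof of the main theorem}\label{sec:main}

\subsection{An estimate for line sums on finite cubes}
Write \([m]=\{1,\dots,m\}\) and \(c_p=(1-p/2)^{-1/p}\). Norms of functions on
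discrete sets are taken with counting measure. For a scalar function \(x\) on
\([m]^n\) and \(1\le i\le n\), let \(\Lambda_ix\) be the result of summing over
the \(i\)th variable:
\[
 (\Lambda_ix)(u,v)=\sum_{j=1}^m x(u,j,v)\qquad(u\in[m]^{i-1},\ v\in[m]^{n-i}).
\]
The following lemma says that \(\|\Lambda_ix\|_2\) can be much larger than
\(\|x\|_2\) in only a few directions.

\begin{lemma}\label{lem:lines}
For every function \(x\) on \([m]^n\) there are \(d_1,\dots,d_n\ge0\) such that
\[
 \sum_{i=1}^n d_i^p\le\|x\|_p^p,\qquad
 \|\Lambda_ix\|_2\le\|x\|_2+c_pm^{1/q}d_i\quad(1\le i\le n).
\]
\end{lemma}
\begin{proof}
We first show that every \(y\in[0,\infty)^m\) satisfies
\begin{equation}\label{eq:one}
 \|y\|_1\le\|y\|_2+c_pm^{1/q}\bigl(\|y\|_p^p-\|y\|_2^p\bigr)^{1/p}.
\end{equation}
We may assume that \(y_1=\max_jy_j=1\). Put \(s=\sum_{j>1}y_j^p\). Then
\(\|y\|_2^p\le(1+s)^{p/2}\le1+ps/2\), so that
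\(\|y\|_p^p-\|y\|_2^p\ge(1-p/2)s\). By H\"older's inequality
\(\|y\|_1\le1+m^{1/q}s^{1/p}\), and \eqref{eq:one} follows since
\(1\le\|y\|_2\).

For \(0\le i\le n\) and \(u\in[m]^i\), set
\[
 N(u)=\|x(u,\cdot)\|_2,\qquad \Phi_i=\sum_{u\in[m]^i}N(u)^p .
\]
Let \(i\ge1\) and \(u\in[m]^{i-1}\). The vector \(y=(N(u,j))_{j\le m}\) has
\(\|y\|_2=N(u)\). Hence the triangle inequality and \eqref{eq:one} give
\[
 \|(\Lambda_ix)(u,\cdot)\|_2\le\|y\|_1
 \le N(u)+c_pm^{1/q}\Bigl(\sum_{j=1}^mN(u,j)^p-N(u)^p\Bigr)^{1/p}.
\]
Take the \(\ell_2\)-norm over \(u\), and bound the \(\ell_2\)-norm of the last
term by its \(\ell_p\)-norm. This gives the required estimate for
\(\|\Lambda_ix\|_2\) with \(d_i=(\Phi_i-\Phi_{i-1})^{1/p}\). Finally,
\(\sum_id_i^p=\Phi_n-\Phi_0\le\Phi_n=\|x\|_p^p\).
\end{proof}

\subsection{Construction of the operator}
For \(m\ge2\) put \(n_m=\lceil m^{p-1}\log m\rceil\). Since \((p-1)/p=1/q\),
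\begin{equation}\label{eq:limits}
 m^{1/q}n_m^{-1/p}\longrightarrow0,\qquad
 m^{1/q}n_m^{-1/r}\longrightarrow\infty\quad\text{for every } r>p .
\end{equation}
Let \(\Gamma\) be the disjoint union of the cubes \(\Gamma_m=[m]^{n_m}\). A
\emph{line in direction \(i\)} in \(\Gamma_m\) is a set of \(m\) points that
differ only in the \(i\)th coordinate. Each point of \(\Gamma_m\) lies on exactly
\(n_m\) lines, one in each direction.

From now on we realize \(L_p\) on the square \((0,1)^2\). Give each of the
countably many lines \(\lambda\) its own Rademacher function \(\rho_\lambda\).
For each \(m\), divide \((0,1)\) into \(n_m\) intervals \(I_{m,i}\) of equal
length. For a line \(\lambda\) in direction \(i\) in \(\Gamma_m\), and for a
point \(\gamma\in\Gamma\), define
\[
 g_\lambda(t,\omega)=\one_{I_{m,i}}(t)\rho_\lambda(\omega),\qquad
 f_\gamma=\sum_{\lambda\ni\gamma}g_\lambda .
\]
The intervals attached to the lines through \(\gamma\) partition \((0,1)\).
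Therefore
\begin{equation}\label{eq:unimodular}
 \Bigl|\sum_{\lambda\ni\gamma}\varepsilon_\lambda g_\lambda\Bigr|=1
 \quad\text{a.e., for all signs }\varepsilon_\lambda=\pm1 .
\end{equation}
Our operator sends the unit vector \(e_\gamma\) to \(f_\gamma\). Thus, for
finitely supported \(x\),
\[
 Ux=\sum_\gamma x(\gamma)f_\gamma
   =\sum_\lambda\Bigl(\sum_{\gamma\in\lambda}x(\gamma)\Bigr)g_\lambda .
\]
Put \(\delta_k=c_p\sup_{m\ge k}m^{1/q}n_m^{-1/p}\). By \eqref{eq:limits},
\(\delta_k\to0\).

\begin{lemma}\label{lem:upper}
The map \(U\) extends to a bounded operator from \(\ell_p(\Gamma)\) to \(L_p\).
If \(k\ge2\) and \(x\) vanishes on \(\Gamma_m\) for all \(m<k\), then
\begin{equation}\label{eq:upper}
 \|Ux\|_p\le\|x\|_2+\delta_k\|x\|_p .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:upper} for finitely supported \(x\), as the case
\(k=2\) then gives boundedness. Let \(x_m\) be the restriction of \(x\) to
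\(\Gamma_m\), and let \(d_{m,i}\) be the numbers that Lemma~\ref{lem:lines}
provides for \(x_m\). The step function
\(h_m=c_pm^{1/q}\sum_id_{m,i}\one_{I_{m,i}}\) satisfies
\(\|h_m\|_p\le\delta_k\|x_m\|_p\).

Fix \(t\), and define \(i(m)\) by \(t\in I_{m,i(m)}\). Since the
\(\rho_\lambda\) are orthonormal and
\(\|\Lambda_{i(m)}x_m\|_2\le\|x_m\|_2+h_m(t)\), we have
\begin{equation}\label{eq:pointwise}
 \|(Ux)(t,\cdot)\|_2=\Bigl(\sum_m\|\Lambda_{i(m)}x_m\|_2^2\Bigr)^{1/2}
 \le\|x\|_2+\Bigl(\sum_mh_m(t)^2\Bigr)^{1/2}.
\end{equation}
As \(p<2\), this implies
\(\|(Ux)(t,\cdot)\|_p\le\|x\|_2+(\sum_mh_m(t)^p)^{1/p}\). Taking the
\(L_p\)-norm in \(t\) gives \eqref{eq:upper}.
\end{proof}

\subsection{Separation from the \texorpdfstring{\(L_r\)}{Lr}-factorizations}
Let \(1<r\le2\), and let \(\varepsilon_j\) be independent uniform signs. A Banach
space \(Z\) has \emph{type \(r\)} with constant \(K\) if
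\[
 \mathbb E\Bigl\|\sum_j\varepsilon_jz_j\Bigr\|
 \le K\Bigl(\sum_j\|z_j\|^r\Bigr)^{1/r}
\]
for all finite sequences in \(Z\). For \(Z=L_r\) this holds with \(K=1\), as one
sees by integrating the scalar inequality
\(\mathbb E|\sum_j\varepsilon_ja_j|^r\le(\sum_j|a_j|^2)^{r/2}\le\sum_j|a_j|^r\).

Write \(\langle f,g\rangle=\int fg\). For a bounded operator
\(S:\ell_p(\Gamma)\to L_p\), put
\[
 \tau_m(S)=\frac1{|\Gamma_m|}\sum_{\gamma\in\Gamma_m}
 \langle Se_\gamma,f_\gamma\rangle .
\]
Each \(f_\gamma\) takes the values \(\pm1\), so \(|\tau_m(S)|\le\|S\|\) and
\(\tau_m(U)=1\).

\begin{lemma}\label{lem:trace}
Let \(S=BA\), where \(A:\ell_p(\Gamma)\to Z\) and \(B:Z\to L_p\) are bounded and
\(Z\) has type \(r\) with constant \(K\). Then
\[
 |\tau_m(S)|\le K\|A\|\|B\|\,m^{-1/q}n_m^{1/r}\qquad(m\ge2).
\]
\end{lemma}
\begin{proof}
Expand \(f_\gamma\) and group the terms by lines. Since every line has \(m\)
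points,
\[
 \sum_{\gamma\in\Gamma_m}\langle Se_\gamma,f_\gamma\rangle
 =\sum_{\lambda\subseteq\Gamma_m}\langle S\one_\lambda,g_\lambda\rangle
 =\frac1m\sum_{\gamma\in\Gamma_m}\sum_{\lambda\ni\gamma}
   \langle S\one_\lambda,g_\lambda\rangle .
\]
The inner sum has \(n_m\) terms, and \(\|\one_\lambda\|_p=m^{1/p}\). By
\eqref{eq:unimodular} and the type inequality,
\begin{align*}
 \Bigl|\sum_{\lambda\ni\gamma}\langle S\one_\lambda,g_\lambda\rangle\Bigr|
 &=\Bigl|\mathbb E\Bigl\langle
     \sum_{\lambda\ni\gamma}\varepsilon_\lambda S\one_\lambda,
     \sum_{\lambda\ni\gamma}\varepsilon_\lambda g_\lambda\Bigr\rangle\Bigr|\\
 &\le\|B\|\,\mathbb E\Bigl\|\sum_{\lambda\ni\gamma}
     \varepsilon_\lambda A\one_\lambda\Bigr\|
  \le K\|A\|\|B\|\,n_m^{1/r}m^{1/p}.
\end{align*}
Average over \(\gamma\in\Gamma_m\) and divide by \(m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose disjoint subsets \(C_\gamma\), \(\gamma\in\Gamma\), of the square, each of
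positive measure. The formulas
\[
 Je_\gamma=|C_\gamma|^{-1/p}\one_{C_\gamma},\qquad
 (Qf)(\gamma)=|C_\gamma|^{-1/q}\int_{C_\gamma}f
\]
define contractions \(J:\ell_p(\Gamma)\to L_p\) and \(Q:L_p\to\ell_p(\Gamma)\)
with \(QJ=I\). Set \(T=UQ\).

Suppose that \(\|Tf\|_p\ge c\|f\|_p\) on a closed subspace \(X\), where \(c>0\).
Choose \(k\) with \(\delta_k\le c/2\). The functions \(f\in X\) for which \(Qf\)
vanishes on the finite set \(\bigcup_{m<k}\Gamma_m\) form a closed subspace
\(X_0\) of finite codimension in \(X\). By \eqref{eq:upper},
\[
 (c/2)\|f\|_p\le\|Qf\|_2\le\|f\|_p\qquad(f\in X_0).
\]
So \(X_0\), and with it \(X\), is isomorphic to a Hilbert space. In particular
\(X\) is not a copy of \(\ell_p\), and \(T\) is \(\ell_p\)-strictly singular.

Now let \(p<r<2\) and \(R\in\mathcal G_r\). Lemma~\ref{lem:trace} and
\eqref{eq:limits} give \(\tau_m(RJ)\to0\). Since \(TJ=U\),
\begin{equation}\label{eq:dist}
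 \|T-R\|\ge\|U-RJ\|\ge|1-\tau_m(RJ)|\longrightarrow1 .
\end{equation}
Thus \(\dist(T,\overline{\mathcal G_r})=\dist(T,\mathcal G_r)\ge1\).
\end{proof}

\section{Finite strict singularity and factorization thresholds}
\label{sec:finite}
The \emph{Bernstein numbers} of an operator \(S\) are
\[
 b_d(S)=\sup_{\dim X=d}\ \inf_{x\in X,\ \|x\|=1}\|Sx\|,
\]
and \(S\) is \emph{finitely strictly singular} if \(b_d(S)\to0\). Such operators
are strictly singular. We use the following result of Milman \cite{Milman} (see
the proof of \cite[Proposition~3.3]{SSTT}): every \(d\)-dimensional subspace of
\(\ell_p\) contains a vector \(x\ne0\) with
\(\|x\|_2\le d^{1/2-1/p}\|x\|_p\). Following \cite{CHZ}, let
\(\mathcal H_{>p}\) be the set of operators on \(L_p\) that factor through some
Banach space of type greater than \(p\).

\begin{theorem}\label{thm:fss}
The operator \(T\) of Section~\ref{sec:main} is finitely strictly singular, and
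its distance from the closed linear span of \(\mathcal H_{>p}\) is at least one.
\end{theorem}
\begin{proof}
Fix \(k\) and \(d\), and put \(D=\sum_{m<k}|\Gamma_m|\). A subspace of \(L_p\) of
dimension \(D+d\) contains a \(d\)-dimensional subspace \(X_0\) such that every
element of \(Q(X_0)\) vanishes on \(\bigcup_{m<k}\Gamma_m\). There is a unit
vector \(f\in X_0\) with \(\|Qf\|_2\le d^{1/2-1/p}\). Indeed, either \(Q\) has a
nontrivial kernel in \(X_0\), or Milman's result applies to \(Q(X_0)\). Hence
\eqref{eq:upper} gives
\[
 b_{D+d}(T)\le d^{1/2-1/p}+\delta_k .
\]
So \(\limsup_db_d(T)\le\delta_k\) for every \(k\), which proves the first
assertion. By Lemma~\ref{lem:trace} and linearity, \(\tau_m(RJ)\to0\) for every
\(R\) in the span of \(\mathcal H_{>p}\). Thus \eqref{eq:dist} holds for all such
\(R\).
\end{proof}

Other choices of the dimensions \(n_m\) move the exponent at which factorization
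fails.

\begin{theorem}\label{thm:threshold}
Construct \(T\) from any positive integers \(n_m\) with
\(m^{1/q}n_m^{-1/p}\to0\). Then \(T\) is finitely strictly singular. For
\(p<r\le2\), put \(M_r=\sup_mm^{1/q}n_m^{-1/r}\). If \(M_r\) is finite, then
\(T\) maps \(L_p\) boundedly into \(L_r\), and so \(T\in\mathcal G_r\). Otherwise
\(\dist(T,\overline{\mathcal G_r})\ge1\).
\end{theorem}
\begin{proof}
Lemma~\ref{lem:upper} and the estimate for the Bernstein numbers use only the
first limit in \eqref{eq:limits}, and Lemma~\ref{lem:trace} uses neither. If
\(M_r=\infty\), then \eqref{eq:dist} holds along a subsequence for each
\(R\in\mathcal G_r\). If \(M_r<\infty\), the functions \(h_m\) in the proof of
Lemma~\ref{lem:upper} satisfy
\[
 \|h_m\|_r=c_pm^{1/q}n_m^{-1/r}\Bigl(\sum_id_{m,i}^r\Bigr)^{1/r}
 \le c_pM_r\|x_m\|_p .
\]
Then \eqref{eq:pointwise} gives
\(\|Ux\|_r\le\|x\|_2+(\sum_m\|h_m\|_r^r)^{1/r}\le(1+c_pM_r)\|x\|_p\).
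\end{proof}

Let \(p<a<2\). For \(n_m=\lceil m^{a/q}\rceil\), the quantity \(M_r\) is finite
exactly when \(r\le a\). For \(n_m=\lceil m^{a/q}/\log m\rceil\), it is finite
exactly when \(r<a\). This gives \cite[Theorem~3.2]{CHZ} with finitely strictly
singular operators.

\section{A vector-valued version of the construction}\label{sec:vector}
Let \(\mathcal F\) be the set of finitely strictly singular operators on
\(L_p\). To stay away from \(\mathcal F\) as well, we let \(x\) take values in
Euclidean spaces of growing dimension. The singular value argument in the
following proof is that of \cite{CHZ}.

\begin{theorem}[{\cite[Theorem~4.2]{CHZ}}]\label{thm:vector}
Some strictly singular operator on \(L_p\) has positive distance from the closed
linear span of \(\mathcal H_{>p}\cup\mathcal F\).
\end{theorem}
\begin{proof}
Take \(n_m\) as in Section~\ref{sec:main}. Let \(E\) be the \(\ell_p\)-sum of the
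spaces \(\ell_p(\Gamma_m;\ell_2^m)\), with unit vectors \(e_{\gamma,j}\) for
\(\gamma\in\Gamma_m\) and \(j\le m\). By a theorem of Pe{\l}czy\'nski, an
infinite \(\ell_p\)-sum of nonzero finite-dimensional Hilbert spaces is
isomorphic to \(\ell_p\) \cite[Theorem~2.a.3 and p.~73]{LT}. So there are bounded
maps \(\widetilde J:E\to L_p\) and \(\widetilde Q:L_p\to E\) with
\(\widetilde Q\widetilde J=I\).

Give each line in \(\Gamma_m\) its own \(m\) Rademacher functions
\(\rho_{\lambda,1},\dots,\rho_{\lambda,m}\), and form \(f_{\gamma,j}\) from the
\(\rho_{\lambda,j}\) as before. Put \(\widetilde Ue_{\gamma,j}=f_{\gamma,j}\) and
\(\widetilde T=\widetilde U\widetilde Q\). The proofs of Lemmas~\ref{lem:lines}
and~\ref{lem:upper} remain valid when absolute values are replaced by Euclidean
norms, so \(\widetilde U\) is bounded and satisfies \eqref{eq:upper}. As in the
proof of Theorem~\ref{thm:main}, a closed subspace on which \(\widetilde T\) is
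bounded below is isomorphic to a Hilbert space. It also embeds into
\(E\cong\ell_p\) by \(\widetilde Q\), so it is finite-dimensional. Hence
\(\widetilde T\) is strictly singular.

For a bounded operator \(S:E\to L_p\), put
\[
 \widetilde\tau_m(S)=\frac1{m|\Gamma_m|}\sum_{\gamma\in\Gamma_m}\sum_{j=1}^m
 \langle Se_{\gamma,j},f_{\gamma,j}\rangle .
\]
Again \(|\widetilde\tau_m(S)|\le\|S\|\) and
\(\widetilde\tau_m(\widetilde U)=1\). The estimate of Lemma~\ref{lem:trace} holds
for each fixed \(j\). So \(\widetilde\tau_m(R\widetilde J)\to0\) for
\(R\in\mathcal H_{>p}\).

Next fix \(\gamma\in\Gamma_m\). For each \(t\), the functions
\(f_{\gamma,j}(t,\cdot)\), \(j\le m\), are distinct Rademacher functions. By
Khintchine's inequality in \(L_q\), the map
\(f\mapsto(\langle f,f_{\gamma,j}\rangle)_j\) from \(L_p\) to \(\ell_2^m\) has
norm at most a constant \(K_q\). The vectors \(e_{\gamma,j}\) form an orthonormal
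basis of a copy of \(\ell_2^m\) in \(E\). Therefore the \(d\)th singular value of
the matrix \((\langle Se_{\gamma,l},f_{\gamma,j}\rangle)_{j,l}\) is at most
\(K_qb_d(S)\). Bounding the trace by the sum of the singular values, we get
\[
 |\widetilde\tau_m(S)|\le\frac{K_q}m\sum_{d=1}^mb_d(S).
\]
For \(R\in\mathcal F\) we have
\(b_d(R\widetilde J)\le\|\widetilde J\|b_d(R)\to0\), and thus
\(\widetilde\tau_m(R\widetilde J)\to0\). As in \eqref{eq:dist}, every \(R\) in
the span of \(\mathcal H_{>p}\cup\mathcal F\) satisfies
\(\|\widetilde J\|\,\|\widetilde T-R\|\ge1\).
\end{proof}

\section*{AI Declaration}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{9}
\bibitem{CHZ}
G. Cai, J. Huang, Y. Zhou, Approximate \(L_r\)-factorization of
\(\ell_p\)-strictly singular operators on \(L_p\), arXiv:2611.30442, November
2026. Also listed as ``\(L_r\)-factorization of finitely strictly singular
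operators on \(L_p\)''; all references here are to the text bearing the first
title.

\bibitem{Han}
T.S. Han, Nonnegative entropy measures of multivariate symmetric correlations,
Inform. Control 36 (1978) 133--156.

\bibitem{JS}
W.B. Johnson, G. Schechtman, Multiplication operators on \(L(L_p)\) and
\(\ell_p\)-strictly singular operators, J. Eur. Math. Soc. 10 (2008) 1105--1119.

\bibitem{LT}
J. Lindenstrauss, L. Tzafriri, Classical Banach Spaces I, Springer, Berlin, 1977.

\bibitem{Milman}
V.D. Milman, Operators of class \(C_0\) and \(C_0^*\) (in Russian), Teor.
Funktsii Funktsional. Anal. i Prilozhen. 10 (1970) 15--26.

\bibitem{Ros}
H.P. Rosenthal, On the subspaces of \(L^p\) \((p>2)\) spanned by sequences of
independent random variables, Israel J. Math. 8 (1970) 273--303.

\bibitem{SSTT}
B. Sari, Th. Schlumprecht, N. Tomczak-Jaegermann, V.G. Troitsky, On norm closed
ideals in \(L(\ell_p,\ell_q)\), Studia Math. 179 (2007) 239--262;
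arXiv:math/0509414.

\bibitem{SZ}
Th. Schlumprecht, A. Zs\'ak, The algebra of bounded linear operators on
\(\ell_p\oplus\ell_q\) has infinitely many closed ideals, J. Reine Angew. Math.
735 (2018) 225--247.
\end{thebibliography}

\end{document}
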